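\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[margin=1.25in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bO}{\bm{O}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}

\begin{document}

\title{Random unistochastic matrices and the circular law}
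\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Squaring the modulus of every entry of a uniformly distributed $n\times n$ orthogonal or unitary matrix produces a random doubly stochastic matrix, called orthostochastic or unistochastic. Numerical studies from the early 2000s, motivated by quantum chaos, predicted that the nontrivial eigenvalues fill a disk uniformly and that the radius of this disk determines the spectral gap. We prove both predictions. The radius is $\sqrt{2/n}$ in the orthogonal case and $\sqrt{1/n}$ in the unitary case. More generally, we obtain the circular law and the limit of the spectral radius when any standardized even polynomial is applied to the entries. The main obstacle is that each row is determined by the other rows. To overcome it, we rotate three rows at a time and use the Cayley transform to write the determinant as a rational function of three Euclidean parameters with a known density. This gives a polynomial lower bound for the smallest singular value. The remaining estimates rest on a normal approximation to the entries and on an exact average over row permutations.
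\end{abstract}

\section{Introduction}

Doubly stochastic matrices arise whenever two orthonormal bases are compared. If $\bQ$ is an $n\times n$ orthogonal or unitary matrix, then the matrix $\bB$ with entries $B_{ij}=|Q_{ij}|^2$ has all row and column sums equal to one. It is called orthostochastic in the real case and unistochastic in the complex case. In quantum mechanics, $\bB$ contains the transition probabilities of the evolution $\bQ.$ We list its eigenvalues as $\lambda_1=1,\lambda_2,\dots,\lambda_n$ in order of decreasing modulus. Tanner \cite{Tanner} proposed that the spectral gap $1-|\lambda_2|$ decides whether a quantum graph has the spectral statistics of a random matrix.

This proposal led to the study of the spectrum of $\bB$ when $\bQ$ has the uniform, or Haar, distribution. Berkolaiko \cite{Berkolaiko} proved in the unitary case that $|\lambda_2|\to0$ in probability. His simulations and those of \.Zyczkowski, Ku\'s, S\l omczy\'nski, and Sommers \cite{ZKSS} point to a much more precise picture: the eigenvalues $\lambda_2,\dots,\lambda_n$ should fill a disk with radius of order $n^{-1/2},$ as in Girko's circular law, and $\lambda_2$ should lie at its edge. To our knowledge, neither statement has been proved.

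The circular law is known for matrices with independent and identically distributed entries \cite{TaoVu} and for several models with dependence. These include Markov matrices with independent rows \cite{BCC}, the uniform distribution on the polytope of doubly stochastic matrices \cite{Nguyen}, and matrices whose $n^2$ entries are exchangeable \cite{ACW}. Very recently, limiting eigenvalue distributions have also been obtained for noncommutative polynomials in Gaussian and Wigner matrices \cite{Han1,CKMYZ,Han2}. None of these results applies to $\bB.$ Its entries are not exchangeable, and it is an entrywise function of $\bQ$ rather than a matrix polynomial. Moreover, the usual route to a bound on the smallest singular value is to condition on all rows but one, and here this leaves no randomness.

A related treatment of random orthogonal matrices is given by Jauch, Hoff, and Dunson \cite{JHD}. They use the Cayley transform to replace a constrained matrix with unconstrained Euclidean parameters, compute the density of those parameters from a Jacobian, and compare them with independent normals. Their normal approximation requires far fewer columns than rows. We use the same parametrization, in two and three dimensions, to prove the anti-concentration inequality in Proposition \ref{small}.

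The article has three main contributions. Let $\sigma=\sqrt2$ in the orthogonal case and $\sigma=1$ in the unitary case. First, we prove that the empirical distribution of $\sqrt n\lambda_2,\dots,\sqrt n\lambda_n$ converges in probability to the uniform distribution on the disk of radius $\sigma.$ Second, we prove that
\[
\sqrt n\,|\lambda_2|\to\sigma\quad\text{in probability.}
\]
Third, we show that these conclusions do not depend on double stochasticity: Theorem \ref{main} covers every standardized even polynomial of the entries. We state and explain the steps in Sections \ref{sec:herm}--\ref{sec:main} and give complete proofs in the appendix.

\section{Eigenvalues and singular values of non-normal matrices}\label{sec:herm}

In this section, we define our model and recall how eigenvalue distributions can be recovered from singular values. We follow the survey of Bordenave and Chafa\"i \cite{BC}.

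Let $\F$ be $\R$ or $\C,$ and let $\beta\in\{1,2\}$ be its real dimension. A standard normal variable $g\in\F$ has $\beta$ independent $\mathcal N(0,1/\beta)$ coordinates. Fix a complex-valued polynomial $f$ in the real coordinates of $\F$ such that
\begin{equation}\label{assumption}
f(-x)=f(x),\qquad \E f(g)=0,\qquad \E|f(g)|^2=1.
\end{equation}
Its degree $D$ is at least two. Let $\bQ$ be uniform on the $n\times n$ orthogonal group if $\F=\R$ and on the unitary group if $\F=\C.$ We study the matrix
\[
\bX=\bX(\bQ)=\left[n^{-1/2}f(\sqrt n\,Q_{ij})\right]_{i,j=1}^n.
\]
The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.

For a matrix $\bA,$ we write $s_1(\bA)\ge s_2(\bA)\ge\cdots$ for the singular values, $\|\bA\|$ for the operator norm, and $\|\bA\|_F$ for the Frobenius norm. If $\bA$ is square, $\mu_{\bA}$ and $\nu_{\bA}$ are the empirical distributions of its eigenvalues and singular values. The circular law $\mu_{\mathrm{circ}}$ is the uniform distribution on the unit disk.

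Suppose $\bZ$ is an $n\times n$ matrix of independent standard complex normals. For each $z\in\C,$ the even moments of $\nu_{n^{-1/2}\bZ-z\bI}$ converge in probability to those of a compactly supported probability measure $\nu_z$ on $[0,\infty).$ For almost every $z,$
\[
\int\log s\;\nu_z(ds)=\int\log|\lambda-z|\;\mu_{\mathrm{circ}}(d\lambda)>-\infty,
\]
and in particular $\nu_z(\{0\})=0.$ Together with these standard facts, Girko's Hermitization lemma \cite[Lemma 4.3]{BC} gives the following criterion.

\begin{theorem}\label{herm}
Suppose that, for almost every $z\in\C,$
\begin{enumerate}[(i)]
\item $\nu_{\bX-z\bI}\to\nu_z$ weakly in probability;
\item for every $\epsilon>0,$
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\Pr\left\{\int_{|\log s|>t}|\log s|\;\nu_{\bX-z\bI}(ds)>\epsilon\right\}=0.
\]
\end{enumerate}
Then $\mu_{\bX}\to\mu_{\mathrm{circ}}$ weakly in probability.
\end{theorem}

\section{The Cayley parametrization in two and three dimensions}\label{sec:cayley}

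Condition (ii) requires us to show that certain polynomials in the entries of $\bQ$ are rarely small. We will reduce each such question to one about a rotation in two or three dimensions.

Let $p\in\{2,3\},$ and let $\bS$ be the skew-symmetric $p\times p$ matrix whose entries below the diagonal form the vector $\bm\varphi\in\R^{p(p-1)/2}.$ Since $\bS^3=-\|\bm\varphi\|^2\bS,$ its Cayley transform is
\begin{equation}\label{cayley}
\mathcal C(\bm\varphi)=(\bI+\bS)(\bI-\bS)^{-1}=\bI+\frac{2(\bS+\bS^2)}{1+\|\bm\varphi\|^2}.
\end{equation}
This map is injective and covers the rotation group $\SO(p)$ up to a null set. After the last column is dropped, it is the parametrization of $p\times(p-1)$ orthogonal matrices used in \cite{JHD}.

With $\bM=(\bI-\bS)^{-1},$ differentiation gives $\mathcal C^{-1}d\mathcal C=2\bM^T(d\bS)\bM.$ The map $d\bS\mapsto\bM^T(d\bS)\bM$ on skew-symmetric matrices has determinant $(\det\bM)^{p-1},$ and $\det\bM=(1+\|\bm\varphi\|^2)^{-1}.$ By the change of variables formula, $\mathcal C(\bm\varphi)$ is uniform on $\SO(p)$ when $\bm\varphi$ has density proportional to
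\begin{equation}\label{jacobian}
(1+\|\bm\varphi\|^2)^{-(p-1)}.
\end{equation}
Along each line through the origin, a polynomial in $\mathcal C(\bm\varphi)$ is a rational function of one variable. Factoring its numerator gives the next result.

\begin{proposition}\label{small}
Let $K\ge1$ and $\epsilon>0.$
\begin{enumerate}[(i)]
\item Let $\bO$ be uniform on $\SO(p),$ where $p\in\{2,3\}.$ If $h$ is a complex polynomial of degree at most $K$ in the matrix entries and does not vanish identically on $\SO(p),$ then
\[
\Pr\Big\{|h(\bO)|\le\epsilon\max_{\SO(p)}|h|\Big\}\le4K\epsilon^{1/(2K)}.
\]
\item Let $\bm q$ be uniform on the unit sphere of $\R^N,$ where $N\ge2.$ If $h$ is a complex polynomial of degree at most $K$ and $\Pr\{|h(\bm q)|\ge a\}\ge b$ for some $a,b>0,$ then
\[
\Pr\{|h(\bm q)|\le\epsilon a\}\le4Kb^{-1}\epsilon^{1/(2K)}.
\]
\end{enumerate}
\end{proposition}

Inequalities of this kind have a long history. See Carbery and Wright \cite{CW} for log-concave measures and Fefferman, Ghosh, and Zhan \cite{FGZ} for the unitary group. Movassagh \cite{Movassagh} uses the rationality of the Cayley transform along lines for a different purpose. What matters below is that the bounds do not involve $n.$

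\section{An independent normal approximation for moments}\label{sec:normal}

A fixed block of $\sqrt n\bQ$ is asymptotically a matrix of independent normals. Diaconis, Eaton, and Lauritzen \cite{DEL} quantified this using the density of the block. Jiang \cite{Jiang} showed that the Gram--Schmidt coupling approximates $o(n/\log n)$ entire columns in the max norm, and \cite{JHD} builds on that coupling to approximate the Cayley parameters.

Traces of powers of $\bX$ involve all $n$ columns, but each term in their expansion involves only a few entries. We therefore need an approximation for a fixed block which is accurate enough to be summed over all choices of indices. We call a polynomial $h$ on $\F$ \emph{balanced} if it is even and $\E h(g)=0.$

\begin{proposition}\label{normal}
Fix distinct positions $e_1,\dots,e_r$ and complex polynomials $h_1,\dots,h_r$ in the real coordinates of $\F.$ Set $\Phi_n=\E\prod_{a=1}^rh_a(\sqrt n\,Q_{e_a}).$
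\begin{enumerate}[(i)]
\item We have $\Phi_n=\prod_{a=1}^r\E h_a(g)+O(n^{-1}).$
\item If $h_1,\dots,h_s$ are balanced, where $s\ge1,$ then $\Phi_n=O(n^{-s/2}).$
\item If, in addition, no two of $e_1,\dots,e_s$ share a row or a column, then $\Phi_n=o(n^{-s/2}).$
\end{enumerate}
\end{proposition}

To state the consequences for $\bX,$ let $\bm1$ be the vector of ones and let $\mathcal W=\bm1^\perp\subset\C^n.$ Relative to the unit vector $n^{-1/2}\bm1$ and the subspace $\mathcal W,$ write
\begin{equation}\label{blocks}
\bX=\begin{bmatrix}m&\bm\eta^*\\ \bm\xi&\bX_0\end{bmatrix}.
\end{equation}
The blocks $m,\bm\xi,$ and $\bm\eta$ vanish when $\bX$ is a centered doubly stochastic matrix, but not for general $f.$

\begin{proposition}\label{moments}
The following hold as $n\to\infty.$
\begin{enumerate}[(i)]
\item For every $z\in\C,$ the even moments of $\nu_{\bX-z\bI}$ converge in probability to those of $\nu_z.$ In particular, $\nu_{\bX-z\bI}\to\nu_z$ weakly in probability and $n^{-1}\|\bX\|_F^2\to1$ in probability.
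\item For every fixed $k\ge1,$ we have $\limsup\E|\tr\bX^k|^2\le k+1.$
\item We have $\E|m|^2\to0,$ while $\E\|\bm\xi\|^2$ and $\E\|\bm\eta\|^2$ remain bounded.
\end{enumerate}
\end{proposition}

\section{Lower bounds for singular values}\label{sec:singular}

We now turn to condition (ii) of Theorem \ref{herm}. As in \cite{TaoVu}, we treat the smallest singular value separately from the moderately small ones.

\subsection{The smallest singular value}

\begin{proposition}\label{least}
For almost every $z\in\C,$
\[
\Pr\{s_n(\bX-z\bI)\ge n^{-18D-3}\}\to1.
\]
\end{proposition}

This is the central estimate, so we describe its proof here. Rotating three rows of $\bQ$ does not change the distribution of $\bQ,$ and $\det(\bX-z\bI)$ is a polynomial of degree at most $3D$ in the rotation. Because $f$ is even, every permutation $\bP$ of those three rows of $\bX$ is produced by some rotation. Proposition \ref{small} therefore bounds the ratio
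\[
\frac{\det(\bP\bX-z\bI)}{\det(\bX-z\bI)}
\]
for all six permutations. These ratios in turn control a $2\times2$ compression of the resolvent $(\bX-z\bI)^{-1}.$ The transpositions control its symmetric part, and a three-cycle controls its skew-symmetric part. Letting the three rows vary bounds the whole resolvent.

The use of an auxiliary rotation to extract randomness from a Haar matrix appears in the work of Rudelson and Vershynin \cite{RV} on additive perturbations. In our setting, the comparison with row permutations removes the need for any information about approximate null vectors.

\subsection{Moderately small singular values}

\begin{proposition}\label{intermediate}
There is a constant $C$ such that, for all sufficiently large $n,$ all $z\in\C,$ and all integers $\ell$ with $n^{0.9}\le\ell\le n/4,$
\[
\Pr\left\{s_{n-3\ell}(\bX-z\bI)<(\ell/n)^{4D+1}\right\}\le C\ell/n.
\]
\end{proposition}

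Here we adapt the distance argument of \cite{TaoVu}. Given $n-\ell$ rows of $\bQ,$ a further row is uniform on the sphere of an $\ell$-dimensional subspace. A normal approximation shows that the corresponding row of $\bX-z\bI$ has a fair chance of being far from the span of the given rows. Proposition \ref{small}(ii) then shows that it is rarely close to that span.

\section{The circular law and the spectral radius}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{main}
Let $\bQ$ be a uniformly distributed orthogonal or unitary matrix, and let $f$ be a polynomial satisfying \eqref{assumption}. As $n\to\infty,$
\begin{enumerate}[(i)]
\item $\mu_{\bX}\to\mu_{\mathrm{circ}}$ weakly in probability;
\item the spectral radius of $\bX$ converges to one in probability.
\end{enumerate}
\end{theorem}

Part (i) follows from the preceding sections, but it leaves open the possibility of $o(n)$ outlying eigenvalues. To exclude them, we follow Bordenave, Chafa\"i, and Garc\'ia-Zelada \cite{BCG} and show that $\det(\bI-z\bX)$ has no zeros in compact subsets of the unit disk. Their argument needs a second moment bound for this determinant, which they derive from independence of the entries. We obtain it from invariance under row permutations.

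\begin{lemma}\label{perm}
Let $\bP$ be a uniformly distributed $n\times n$ permutation matrix, restricted to $\mathcal W.$ For every linear map $\bM:\mathcal W\to\mathcal W,$
\[
\E|\det(\bI-\bP\bM)|^2\le\sum_{k=0}^{n-1}\left(\frac{\|\bM\|_F^2}{n-1}\right)^k.
\]
\end{lemma}

The lemma rests on the irreducibility of the exterior powers of $\mathcal W$ under the symmetric group. Hall, Puder, and Sawin \cite{HPS} use the same property to compute expected characteristic polynomials.

\subsection{Example: Orthostochastic and unistochastic matrices}

Take $f(x)=(|x|^2-1)/\sigma,$ where $\sigma^2=2/\beta$ is the variance of $|g|^2.$ Then
\[
\bX=\frac{\sqrt n}{\sigma}\left(\bB-\frac1n\bm1\bm1^T\right).
\]
Since $\bB$ fixes $\bm1$ and preserves $\mathcal W,$ the eigenvalues of $\bX$ are $0$ and $\sqrt n\lambda_j/\sigma$ for $2\le j\le n.$ Theorem \ref{main} thus confirms the predictions described in the introduction.

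\begin{corollary}
Let $B_{ij}=|Q_{ij}|^2.$ The empirical distribution of $\sqrt n\lambda_2,\dots,\sqrt n\lambda_n$ converges weakly in probability to the uniform distribution on the disk of radius $\sigma,$ and $\sqrt n|\lambda_2|\to\sigma$ in probability. Here $\sigma=\sqrt2$ in the orthogonal case and $\sigma=1$ in the unitary case.
\end{corollary}

\subsection{Example: Entrywise powers of a unitary matrix}

Let $\F=\C$ and $f(x)=x^D/\sqrt{D!}$ with $D\ge2$ even. The matrix $[Q_{ij}^D]$ is complex and has no constraint on its row sums. By Theorem \ref{main}, after multiplication by $(n^{D-1}/D!)^{1/2},$ it obeys the circular law and its spectral radius tends to one. For comparison, the eigenvalues of $\bQ$ itself all lie on the unit circle.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{small}}

For part (i), rescaling $h$ and translating its argument by a fixed rotation allow us to assume that $h(\bI)=\max_{\SO(p)}|h|=1.$ Write $\bO=\mathcal C(\bm u\tan\theta),$ where $\bm u$ is a uniform unit vector and $\theta\in(-\pi/2,\pi/2)$ is independent of $\bm u.$ By \eqref{jacobian}, the density of $\theta$ is $1/\pi$ when $p=2$ and $(2/\pi)\sin^2\theta$ when $p=3.$ In both cases, it is at most $2/\pi.$

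Fix $\bm u.$ By \eqref{cayley}, $(1+r^2)^Kh(\mathcal C(r\bm u))$ is a polynomial in $r$ of degree at most $2K$ which equals one at $r=0.$ It can therefore be written as $\prod_{j=1}^{2K}(1-w_jr),$ where some $w_j\in\C$ may be zero. Setting $r=\tan\theta,$ we obtain
\[
|h(\bO)|=\prod_{j=1}^{2K}|\cos\theta-w_j\sin\theta|
\ge\prod_{j=1}^{2K}|\cos\theta-(\operatorname{Re}w_j)\sin\theta|
\ge\prod_{j=1}^{2K}|\sin(\theta-\theta_j)|
\]
for suitable real $\theta_j.$ If $|h(\bO)|\le\epsilon,$ then $|\sin(\theta-\theta_j)|\le\epsilon^{1/(2K)}$ for some $j.$ For each $j,$ the set of such $\theta$ has length at most $\pi\epsilon^{1/(2K)}.$ A union bound proves (i).

For part (ii), let $\bm q'$ be an independent copy of $\bm q.$ Almost surely, the two vectors span a plane. Given this plane, $\bm q$ is uniform on its unit circle, and $|h(\bm q')|$ is at most the maximum of $|h|$ on that circle. Part (i) with $p=2$ gives
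\[
\Pr\{|h(\bm q)|\le\epsilon a,\ |h(\bm q')|\ge a\}\le4K\epsilon^{1/(2K)}.
\]
The claim follows from independence. \qed

\subsection{Proof of Proposition \ref{normal}}

Choose $L$ so that all the positions lie in the top left $L\times L$ block, and let $\bY$ be that block of $\sqrt n\bQ.$ For $n\ge2L,$ its density is proportional to
\begin{equation}\label{corner}
\det(\bI-\bY^*\bY/n)^{\beta n/2-\kappa}\quad\text{on }\{\|\bY\|^2<n\},\qquad\kappa=1+\beta(2L-1)/2.
\end{equation}
See \cite[Proposition 7.3]{Eaton} and \cite[Section 3.8]{Forrester}. Let $\bZ$ be an $L\times L$ matrix of independent standard normals in $\F.$ The ratio of \eqref{corner} to $\exp(-\beta\|\bY\|_F^2/2)$ is the value at $u=1/n$ of
\begin{equation}\label{series}
\exp\Big(\sum_{j\ge1}u^jv_j(\bY)\Big)=\sum_{j\ge0}u^jp_j(\bY),
\end{equation}
where
\[
v_j(\bY)=\frac{\kappa}{j}\tr\left[(\bY^*\bY)^j\right]-\frac{\beta}{2(j+1)}\tr\left[(\bY^*\bY)^{j+1}\right].
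\]
Here $p_0=1.$ The degree of $v_j$ is $2j+2,$ which is less than $4j$ for $j\ge2.$ Hence $p_j$ has degree at most $4j,$ and its homogeneous part of degree $4j$ is a constant multiple of $\{\tr[(\bY^*\bY)^2]\}^j.$

The function \eqref{series} is analytic in $u$ and bounded by $e^{\kappa+1}$ for $|u|\le\frac12(1+\|\bY\|_F)^{-4}.$ Fix $J.$ If $n$ is large and $\|\bY\|_F\le n^{1/5},$ Cauchy's estimates bound the remainder after order $J$ at $u=1/n$ by $Cn^{-J-1}(1+\|\bY\|_F)^{4J+4}.$ For large $n,$ the function \eqref{corner} is at most $\exp(-\beta\|\bY\|_F^2/4).$ Thus the region $\|\bY\|_F>n^{1/5}$ contributes less than any power of $1/n$ to the integral of a fixed polynomial against either \eqref{corner} or the normal density. It follows that, for each polynomial $H,$
\begin{equation}\label{expansion}
\E H(\bY)=c_n\sum_{j=0}^Jn^{-j}\,\E[H(\bZ)p_j(\bZ)]+O(n^{-J-1}).
\end{equation}
Taking $H=1$ shows that the normalizing constant satisfies $c_n=1+O(n^{-1}).$

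Now take $H(\bY)=\prod_ah_a(Y_{e_a}).$ The case $J=0$ gives (i). A balanced polynomial is orthogonal, under the normal distribution, to all polynomials of degree at most one. Therefore, a monomial of $p_j$ contributes to \eqref{expansion} only if it has degree at least two in the real coordinates of each of $Y_{e_1},\dots,Y_{e_s}.$ This requires $4j\ge2s,$ which proves (ii).

For (iii), it remains to rule out a contribution when $4j=2s.$ A contributing monomial would have degree exactly two in each of these $s$ entries and would involve no other entry. It would therefore occur in $\{\tr[(\bY^*\bY)^2]\}^j$ after all other entries were set to zero. Since the $s$ positions share no row or column, this polynomial becomes $(\sum_{a\le s}|Y_{e_a}|^4)^j.$ All its monomials have degree divisible by four in each entry, so none contributes. \qed

\subsection{Proof of Proposition \ref{moments}}

\emph{Part (i).} Consider a product of $b\in\{1,2\}$ normalized traces $n^{-1}\tr$ of nonempty words in $\bX$ and $\bX^*,$ with total length $L.$ Expanding the traces gives a sum over $b$ closed walks on $\{1,\dots,n\}.$ A step from $i$ to $j$ uses the position $(i,j)$ if it comes from $\bX$ and the position $(j,i)$ if it comes from $\bX^*.$ Group the terms according to their pattern of equal indices. There are finitely many patterns, and by permutation invariance of $\bQ,$ terms with the same pattern have the same expectation.

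To each pattern, associate the multigraph with one vertex for each distinct index and one edge for each distinct position. Let it have $v$ vertices and $r$ edges, of which $s$ are used exactly once. Then $r\le(L+s)/2.$ There are at most $b$ components, so $v\le r+b.$ Both $f$ and $\bar f$ are balanced, so Proposition \ref{normal} bounds the contribution of the pattern to the expectation by
\[
O\big(n^{v-b-(L+s)/2}\big).
\]
This tends to zero unless $v=r+b$ and $r=(L+s)/2.$ In that case, the graph is a forest with $b$ components, one for each walk. A closed walk crosses each edge of a tree equally often in the two directions. Hence $s=0,$ and each position is used once by $\bX$ and once by $\bX^*.$ By Proposition \ref{normal}(i) and $\E|f(g)|^2=1,$ the contribution of such a pattern tends to one.

Apply this with $b=1$ to a word, and with $b=2$ to the word and its adjoint. The surviving patterns in the second case are pairs of surviving patterns for the two separate words. Thus the normalized trace has a convergent mean and a vanishing variance. The same count gives the same limit for a matrix of independent complex normals. Expanding the powers of $(\bX-z\bI)^*(\bX-z\bI)$ proves convergence of the even moments. Weak convergence follows because $\nu_z$ is compactly supported.

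\emph{Part (ii).} Expand $|\tr\bX^k|^2$ as a sum over two closed walks of length $k,$ one weighted by $f$ and the other by $\bar f.$ In both walks, a step from $i$ to $j$ uses $(i,j).$ Regard this position as an edge directed from $i$ to $j.$ Each vertex has an incoming and an outgoing edge, so $v\le r\le k+s/2.$ A pattern contributes $O(n^{v-k-s/2}),$ which tends to zero unless $v=r=k+s/2.$

If $v=r,$ each vertex has exactly one incoming and one outgoing edge. No two positions then share a row or a column, and Proposition \ref{normal}(iii) eliminates the patterns with $s\ge1.$ What remains is a disjoint union of directed cycles with $k$ edges in total, each used twice. There are two possibilities. The walks may go once around the same cycle of length $k,$ which gives $k$ patterns, each with limiting contribution one. If $k$ is even, they may instead go twice around disjoint cycles of length $k/2.$ This gives one pattern with limiting contribution $|\E f(g)^2|^k\le1.$

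\emph{Part (iii).} Set $x_e=f(\sqrt nQ_e).$ By Proposition \ref{normal}, $\E x_e\bar x_{e'}$ is $O(1)$ when $e=e',$ is $O(n^{-1})$ when $e\ne e',$ and is $o(n^{-1})$ when $e$ and $e'$ share no row or column. Since $m=n^{-3/2}\sum_ex_e,$
\[
\E|m|^2=n^{-3}\left[O(n^2)+n^3O(n^{-1})+n^4o(n^{-1})\right]=o(1).
\]
Similarly, $\E\|\bm\xi\|^2\le n^{-1}\E\|\bX\bm1\|^2=n^{-2}[O(n^2)+n^3O(n^{-1})]=O(1).$ The same argument applies to $\bm\eta.$ \qed

\subsection{Proof of Proposition \ref{least}}

By Fubini's theorem, for almost every $z$ the matrix $\bX-z\bI$ is almost surely invertible for every $n.$ Fix such a $z\ne0,$ let $n\ge3,$ and set
\[
\bG=(\bX-z\bI)^{-1},\qquad\bR=\bX\bG=\bI+z\bG,\qquad T=n^{18D}.
\]

\emph{Step 1: Ratios of determinants.} Fix $i<j<n,$ and let $\SO(3)$ act on coordinates $i,j,n.$ The function
\[
h_{\bQ}(\bO)=\det[\bX(\bO\bQ)-z\bI]
\]
is a polynomial of degree at most $3D$ in the entries of $\bO,$ because only three rows depend on $\bO.$ Its maximum modulus is almost surely positive and is unchanged when $\bQ$ is replaced with $\bO\bQ.$ If $\bO$ is uniform and independent of $\bQ,$ then $\bO\bQ$ has the same distribution as $\bQ.$ Proposition \ref{small}(i), applied conditionally on $\bQ,$ gives
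\[
\Pr\left\{T|h_{\bQ}(\bI)|\le\max|h_{\bQ}|\right\}
=\Pr\left\{T|h_{\bQ}(\bO)|\le\max|h_{\bQ}|\right\}\le12Dn^{-3}.
\]

Let $\bP$ permute coordinates $i,j,n$ and fix the others. Its $3\times3$ block becomes a rotation $\bO$ after multiplication by a suitable sign. Since $f$ is even, $\bX(\bO\bQ)=\bP\bX(\bQ).$ Also, $(\bP\bX-z\bI)\bG=\bI+(\bP-\bI)\bR.$ By a union bound, with probability at least $1-12D/n,$
\begin{equation}\label{ratios}
|\det[\bI+(\bP-\bI)\bR]|\le T
\end{equation}
for all $i<j<n$ and all such $\bP.$ We work on this event.

\emph{Step 2: The resolvent on $\mathcal W.$} Let $\bm e_1,\dots,\bm e_n$ be the coordinate vectors. Let the columns of the real $n\times2$ matrix $\bm E$ be an orthonormal basis for the span of $\bm e_i-\bm e_n$ and $\bm e_j-\bm e_n.$ Set $\bK=\bm E^T\bR\bm E$ and $\bP_0=\bm E^T\bP\bm E.$ Since $\bP-\bI=\bm E(\bP_0-\bI_2)\bm E^T,$ inequality \eqref{ratios} becomes
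\[
|\det[\bI_2+(\bP_0-\bI_2)\bK]|\le T.
\]
Write
\[
\bK=\bK_0+\begin{bmatrix}0&\omega\\-\omega&0\end{bmatrix},\qquad\bK_0^T=\bK_0,\quad\omega\in\C.
\]
For a transposition, $\bP_0=\bI_2-2\bm u\bm u^T$ with $\bm u$ a real unit vector, and the determinant equals $1-2\bm u^T\bK_0\bm u.$ The three transpositions give three lines at angles of $\pi/3.$ The values of a quadratic form in two variables on these lines determine its coefficients linearly, so $\|\bK_0\|\le CT.$

For a three-cycle, $\bP_0$ is a rotation through $\pm2\pi/3,$ so $\det(\bP_0-\bI_2)=3.$ The determinant now equals
\[
1+\tr[(\bP_0-\bI_2)\bK]+3(\det\bK_0+\omega^2).
\]
It follows that $|\omega|^2\le CT^2+C|\omega|,$ and hence $|\omega|\le CT.$ Thus $\|\bK\|\le CT,$ and letting the rows vary gives
\[
|(\bm e_i-\bm e_n)^T\bR(\bm e_j-\bm e_n)|\le CT\qquad\text{for all }i,j<n.
\]
Every $\bm x\in\mathcal W$ equals $\sum_{i<n}x_i(\bm e_i-\bm e_n).$ Therefore $|\bm x^*\bR\bm y|\le CnT$ for all unit vectors $\bm x,\bm y\in\mathcal W.$ The compression $\bG_0$ of $\bG=(\bR-\bI)/z$ to $\mathcal W$ consequently satisfies $\|\bG_0\|\le CnT/|z|.$

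\emph{Step 3: The remaining direction.} By Proposition \ref{moments}(iii), with probability tending to one we also have $|m|\le|z|/2$ and $\|\bm\xi\|,\|\bm\eta\|\le\sqrt n.$ Put $a=(m-z)^{-1}.$ Block inversion in the decomposition \eqref{blocks} gives
\[
\bG=\begin{bmatrix}a+a^2\bm\eta^*\bG_0\bm\xi&-a\bm\eta^*\bG_0\\-a\bG_0\bm\xi&\bG_0\end{bmatrix}.
\]
Hence $\|\bG\|\le C_zn^2T$ for a constant $C_z$ depending on $z.$ This is at most $n^{18D+3}$ for large $n.$ \qed

\subsection{Proof of Proposition \ref{intermediate}}

Set $\alpha=\ell/n$ and consider the first $n-\ell+1$ rows of $\bX-z\bI.$ Let $d_i$ be the distance from the $i$th of these rows to the complex span of the other $n-\ell.$ We first show that
\begin{equation}\label{distance}
\Pr\{d_i^2\le\alpha^{8D+1}\}\le C\alpha^2.
\end{equation}
All estimates below are uniform in $i,\ell,$ and $z.$ We write rows as column vectors and apply $f$ to vectors entrywise.

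\emph{Step 1: Conditioning.} Condition on the corresponding $n-\ell$ rows of $\bQ,$ and let $\bm\Pi$ be the projection onto their orthogonal complement in $\F^n.$ The $i$th row $\bm q$ of $\bQ$ is then uniform on the unit sphere of the range of $\bm\Pi.$ Moreover,
\[
d_i=\left\|\bm H\big(n^{-1/2}f(\sqrt n\bm q)-z\bm e_i\big)\right\|,
\]
where $\bm H$ is an orthogonal projection on $\C^n$ of rank $r\ge\ell$ determined by the conditioning.

Let $\bm\Sigma=\bm\Pi/\alpha.$ For a fixed unit vector $\bm u\in\F^n,$ the variable $\bm u^*\bm\Pi\bm u$ is distributed as $\sum_{a\le\ell}|g_a|^2/\sum_{a\le n}|g_a|^2$ for independent standard normals $g_a.$ Chi-squared tail bounds, polarization, and a union bound show that
\begin{equation}\label{good}
\max_{a,b}|\Sigma_{ab}-\delta_{ab}|\le n^{0.01}\ell^{-1/2}
\end{equation}
with probability at least $1-n^{-2}$ for large $n.$ In Steps 2 and 3, we fix conditioning rows for which \eqref{good} holds.

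\emph{Step 2: A normal vector.} Let $\bm g$ be standard normal in $\F^n,$ and set $\bm y=\alpha^{-1/2}\bm\Pi\bm g.$ This vector has covariance $\bm\Sigma.$ Define
\[
\Psi=\left\|\bm H\big(n^{-1/2}f(\bm y)-z\bm e_i\big)\right\|^2.
\]
Let $F_a$ be the component of $f(y_a)$ in the Wiener chaos of degree $D,$ and set $\Gamma_{ab}=\E F_a\bar F_b.$ Since different chaoses are orthogonal, $\E\Psi\ge n^{-1}\tr(\bm H\bm\Gamma).$

The variable $F_a$ is the Wick ordering of the degree $D$ part of $f(y_a).$ Hence $\Gamma_{aa}=c_f\Sigma_{aa}^D\ge c,$ where $c_f>0$ depends only on $f$ and $\F.$ The inner product of two Wick monomials of degree $D$ is a sum of products of $D$ covariances between their factors \cite[Chapter 3]{Janson}. For $a\ne b,$ this gives $|\Gamma_{ab}|\le C|\Sigma_{ab}|^D\le C|\Sigma_{ab}|^2.$ By \eqref{good}, the off-diagonal part of $\bm\Gamma$ has Frobenius norm at most $Cn^{1.02}/\ell.$ Since $\|\bm H\|_F=\sqrt r$ and $r\ge\ell\ge n^{0.9},$
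\[
\tr(\bm H\bm\Gamma)\ge cr-C\sqrt r\,n^{1.02}/\ell\ge cr/2
\]
for large $n.$ Thus $\E\Psi\ge c\alpha.$

As $\Psi$ is a nonnegative polynomial of degree at most $2D$ in normal variables, hypercontractivity gives $\E\Psi^2\le C(\E\Psi)^2$ with $C$ depending only on $D$ \cite[Chapter 5]{Janson}. By the Paley--Zygmund inequality, there are constants $c_1,c_2>0$ such that
\begin{equation}\label{PZ}
\Pr\{\sqrt\Psi\ge2c_1\sqrt\alpha\}\ge2c_2.
\end{equation}

\emph{Step 3: Return to the sphere.} We can realize $\sqrt n\bm q$ as $\bm y/t,$ where $t=\|\bm\Pi\bm g\|/\sqrt\ell.$ We have $\E(t-1)^2\le\E(t^2-1)^2\le2/\ell.$ If $1/2\le t\le2,$ then
\[
|d_i-\sqrt\Psi|\le n^{-1/2}\|f(\bm y/t)-f(\bm y)\|
\le C|t-1|\Big[\frac1n\sum_{a=1}^n(1+|y_a|)^{2D}\Big]^{1/2}.
\]
The quantity in brackets has bounded expectation by \eqref{good}. The right side therefore has expectation at most $C\ell^{-1/2}=o(\sqrt\alpha).$ Together with \eqref{PZ} and Markov's inequality, this gives $\Pr\{d_i^2\ge c_1^2\alpha\}\ge c_2$ for large $n.$

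The quantity $d_i^2$ is a polynomial of degree at most $2D$ on a unit sphere in $\R^{\beta\ell}.$ Proposition \ref{small}(ii), with $K=2D$ and $\epsilon=\alpha^{8D}/c_1^2,$ bounds the conditional probability of $d_i^2\le\alpha^{8D+1}$ by $C\alpha^2.$ Adding the probability $n^{-2}\le\alpha^2$ that \eqref{good} fails proves \eqref{distance}.

\emph{Step 4: From distances to singular values.} By \eqref{distance} and Markov's inequality, with probability at least $1-C\alpha$ no more than $\ell$ indices satisfy $d_i^2\le\alpha^{8D+1}.$ Delete these rows from the first $n-\ell+1$ rows, and call the resulting matrix $\bM.$ It has $N>n-2\ell$ rows.

Deleting rows can only increase the distance from each remaining row to the span of the others. Thus $\bM$ has full row rank. The negative second moment identity \cite[Lemma A.4]{TaoVu} states that $\sum_js_j(\bM)^{-2}$ is the sum of the inverse squares of these distances. Therefore,
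\[
\ell\,s_{N-\ell+1}(\bM)^{-2}\le\sum_{j=1}^Ns_j(\bM)^{-2}\le n\alpha^{-8D-1}.
\]
Since $\bM$ is a submatrix of $\bX-z\bI$ and $N-\ell+1\ge n-3\ell,$ we conclude that
\[
s_{n-3\ell}(\bX-z\bI)\ge s_{N-\ell+1}(\bM)\ge\alpha^{4D+1}.
\]
This proves the proposition. \qed

\subsection{Proof of Lemma \ref{perm}}

The spaces $\bigwedge^k\mathcal W,$ for $0\le k\le n-1,$ are pairwise inequivalent irreducible representations of the symmetric group \cite[Proposition 3.12 and Exercise 4.6]{FH}. Expand
\[
\det(\bI-\bP\bM)=\sum_{k=0}^{n-1}(-1)^k\tr\left[(\wedge^k\bP)(\wedge^k\bM)\right].
\]
The Schur orthogonality relations give
\[
\E|\det(\bI-\bP\bM)|^2=\sum_{k=0}^{n-1}\binom{n-1}{k}^{-1}\|{\wedge^k\bM}\|_F^2.
\]
The quantity $\|{\wedge^k\bM}\|_F^2$ is the $k$th elementary symmetric polynomial in the squared singular values of $\bM.$ By Maclaurin's inequality, the $k$th summand is at most $[\|\bM\|_F^2/(n-1)]^k.$ \qed

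\subsection{Proof of Theorem \ref{main} part (i)}

We verify the conditions of Theorem \ref{herm}. Fix $z$ for which Proposition \ref{least} holds and $\nu_z(\{0\})=0,$ and write $s_j=s_j(\bX-z\bI).$ Proposition \ref{moments}(i) gives the first condition. It also shows that the second moment of $\nu_{\bX-z\bI}$ is bounded in probability, which handles large $s$ in the second condition.

To handle small $s,$ fix $\delta\in(0,1/4)$ and set $\ell_0=\lceil n^{0.9}\rceil.$ Apply Proposition \ref{intermediate} to every $\ell=2^j\ell_0\le\delta n$ with $j\ge0.$ The failure probabilities sum to at most $C\delta.$ For $3\ell_0\le i\le\delta n,$ one of these values satisfies $i/6<\ell\le i/3.$ Outside the failure events, it follows that
\[
s_{n-i}\ge\left(\frac{i}{6n}\right)^{4D+1}.
\]
For $i<3\ell_0,$ we use Proposition \ref{least}. Writing $\log^-s=\max(-\log s,0),$ we obtain, with probability at least $1-C\delta-o(1),$
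\begin{equation}\label{logsum}
\frac1n\sum_{0\le i\le\delta n}\log^-s_{n-i}
\le\frac{3\ell_0}{n}(18D+3)\log n+(4D+1)\int_0^\delta\log(6/x)\,dx.
\end{equation}

Choose $a\in(0,1)$ with $\nu_z([0,a])<\delta.$ With probability tending to one, fewer than $\delta n$ singular values lie in $[0,a].$ The left side of \eqref{logsum} then bounds $\int_{[0,a]}|\log s|\,\nu_{\bX-z\bI}(ds).$ The right side tends to zero when we let $n\to\infty$ and then $\delta\to0.$ This verifies the second condition. \qed

\subsection{Proof of Theorem \ref{main} part (ii)}

By part (i), the spectral radius exceeds any fixed number less than one with probability tending to one. For the upper bound, let $q_n(z)=\det(\bI-z\bX)$ and fix $0<r_0<r<r_1<1.$ It suffices to show that $q_n$ has no zero in $|z|\le r_0$ with probability tending to one.

Define the event
\[
\Omega_n=\left\{|m|\le\tfrac12,\quad r\big(\|\bX\|_F+2\|\bm\xi\|\|\bm\eta\|\big)\le r_1\sqrt{n-1}\right\}.
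\]
By Proposition \ref{moments}, $\Pr(\Omega_n)\to1.$ Permuting the rows of $\bX$ changes neither this event nor the distribution of $\bX.$ For a permutation matrix $\bP,$ taking a Schur complement in \eqref{blocks} gives
\[
\det(\bI-z\bP\bX)=(1-zm)\det\nolimits_{\mathcal W}(\bI-\bP\bM_z),\qquad
\bM_z=z\bX_0+\frac{z^2\bm\xi\bm\eta^*}{1-zm}.
\]
On $\Omega_n,$ we have $\|\bM_z\|_F\le r_1\sqrt{n-1}$ whenever $|z|=r.$ Averaging over $\bP$ with Lemma \ref{perm} shows that
\begin{equation}\label{tight}
\E\left[V_n^2;\Omega_n\right]\le\frac{9}{4(1-r_1^2)},\qquad\text{where}\quad
V_n^2=\frac1{2\pi}\int_0^{2\pi}|q_n(re^{\mathrm i\theta})|^2\,d\theta.
\end{equation}

For an integer $K\ge1,$ set
\[
q_{n,K}(z)=\exp\Big(-\sum_{k=1}^K\frac{z^k}{k}\tr\bX^k\Big),\qquad
S_{n,K}=\sum_{k=1}^K\frac{r^k}{k}|\tr\bX^k|.
\]
The functions $q_n$ and $q_{n,K}$ have the same Taylor coefficients through order $K.$ By Proposition \ref{moments}(ii),
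\begin{equation}\label{traces}
\limsup_{n\to\infty}\E S_{n,K}\le\sum_{k=1}^\infty\frac{\sqrt{k+1}}{k}r^k<\infty,
\end{equation}
and this bound does not depend on $K.$

Fix $T\ge1,$ and suppose that $V_n\le T$ and $S_{n,K}\le T.$ Then $e^{-T}\le|q_{n,K}|\le e^T$ on $|z|\le r,$ and the $k$th Taylor coefficient of $q_n-q_{n,K}$ has modulus at most $(T+e^T)r^{-k}.$ For $|z|\le r_0,$ it follows that
\[
|q_n(z)|\ge e^{-T}-(T+e^T)\frac{(r_0/r)^{K+1}}{1-r_0/r}.
\]
Choose $K,$ depending on $T$ but not on $n,$ so that the right side is positive. By \eqref{tight}, \eqref{traces}, and Markov's inequality,
\[
\limsup_{n\to\infty}\Pr\{q_n\text{ has a zero in }|z|\le r_0\}\le C/T,
\]
where $C$ depends only on $r$ and $r_1.$ Letting $T\to\infty$ completes the proof. \qed

\end{document}
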